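\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{obs}{Observation}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diam}{diam}

\title{Twists and Paths of Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coulson determined the permutations of distances that can carry a metrically homogeneous graph of generic type to another metrically homogeneous graph, and characterized the graphs admitting each of them. We give short, self-contained proofs of both theorems. They rest on the fact that such a permutation exists exactly when a certain graph on the set of distances is a path. No classification theorem is used.

\medskip\noindent
\emph{Keywords:} metrically homogeneous graphs, twists, distribution diagrams.

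\noindent
\emph{MSC:} 03C50, 05C12, 05E30.
\end{abstract}

\section{Introduction}

A connected graph $\Gamma$ is \emph{metrically homogeneous} if, in its path metric $d$, every isometry between finite subsets extends to an automorphism. Cherlin's conjectured classification of these graphs \cite{Che} is organized around those of \emph{generic type}, to which he attaches the diameter $\delta$ and four further numerical parameters $K_1,K_2,C,C'$.

For a permutation $\sigma$ of the distances, it may happen that $\sigma\circ d$ is again the path metric of a metrically homogeneous graph. We then call $\Gamma$ \emph{twistable by $\sigma$}. Coulson \cite{Cou} (see also \cite{CouT}) proved the following two theorems. The terms are defined in \S\ref{sec:basics}.

\begin{thm}\label{thm:twists}
Suppose that a metrically homogeneous graph of generic type is twistable by a non-trivial permutation $\sigma$. Then $\delta$ is finite and $\sigma\in\{\rho,\rho^{-1},\tau_0,\tau_1\}$, where
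\[
\rho(i)=\begin{cases}2i& i\le\delta/2,\\ 2(\delta-i)+1& i>\delta/2,\end{cases}
\qquad
\tau_\epsilon(i)=\begin{cases}\delta+\epsilon-i&\min(i,\delta+\epsilon-i)\text{ odd},\\ i&\text{otherwise.}\end{cases}
\]
\end{thm}

\begin{thm}\label{thm:graphs}
Let $\Gamma$ be a metrically homogeneous graph of generic type with $3\le\delta<\infty$, and let $\sigma\in\{\rho,\rho^{-1},\tau_0,\tau_1\}$. Then $\Gamma$ is twistable by $\sigma$ if and only if its parameters are listed for $\sigma$ in Table~\ref{table} of \S\ref{sec:graphs}.
\end{thm}

The proofs in \cite{Cou} draw on the classification of the graphs of non-generic type, the classification in diameter $3$ \cite{ACM}, Cherlin's local analysis of spheres, and a new result on the even distances occurring in spheres. The proofs below need none of these. In particular we never need to know that the twisted graph is of generic type. We do not revisit twists of non-generic type, which \cite{Cou} obtains from the classification of those graphs.

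Our method is to consider only the triangles having a side of length $k=\sigma^{-1}(1)$. They define a graph $G_k$ on the set of distances, and twistability says that $G_k$ is a path. Its edges include all pairs with the smallest possible sum and, by moving one vertex of a triangle, all pairs with the largest sum that occurs. For $k\ge3$ these two families leave room for at most one more edge. This gives Theorem~\ref{thm:twists} in \S\ref{sec:twists}. In \S\ref{sec:graphs} we obtain Theorem~\ref{thm:graphs} by comparing the edges of $G_k$ with the parameters.

Several ingredients have earlier sources. Bannai and Bannai \cite{BB} found the same four permutations for finite association schemes with two $P$-polynomial structures; see also \cite[\S4.2]{BCN}. The graph $G_k$ is the distribution diagram of that theory, and Lemma~\ref{lem:path} is the analogue of the usual test for a $P$-polynomial ordering (compare also \cite[Proposition~5.1]{Cam}). Lemmas~\ref{lem:slide} and~\ref{lem:spheres} are variants of elementary facts from \cite{Che}, in particular those quoted in \cite{Cou} as Lemmas 15.4--15.6. The use of the triangle $(k,k,2)$, the treatment of $k=2$, and the device of passing between spheres through common neighbors all appear in \cite{Cou}. Everything we use is proved here.

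\section{Background information}\label{sec:basics}

Throughout, $\Gamma$ is a metrically homogeneous graph of diameter $\delta\ge2$, possibly infinite, and $D$ is its set of distances, including $0$. Permutations of $D$ are understood to fix $0$. We write $\Gamma^\sigma$ for the vertex set of $\Gamma$ with the function $\sigma\circ d$. The sphere of radius $i$ about a fixed basepoint, with the induced metric, is denoted $\Gamma_i$.

A triple $(a,b,c)$ is \emph{realized} if it lists, in some order, the distances between three vertices, not necessarily distinct. Its \emph{perimeter} is $a+b+c$. By homogeneity, any two vertices at distance $a$ then extend to such a triangle, with $b$ and $c$ placed in either order. The \emph{geodesic} triples $(a,b,a+b)$ with $a+b\in D$ are always realized. When $\delta$ is finite, $p$ denotes the largest perimeter of a realized triple.

\begin{defn}
$\Gamma$ is of \emph{generic type} if the common neighbors of two vertices at distance $2$ include an infinite independent set, and $\Gamma_1$ has no non-trivial $\Aut(\Gamma_1)$-invariant equivalence relation.
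\end{defn}

The second condition is used only in the following form. It follows because the components of the relation in question are the classes of an invariant equivalence relation.

\begin{obs}\label{obs:prim}
If $\Gamma$ is of generic type and the distance $e>0$ occurs in $\Gamma_1$, then $\Gamma_1$ is connected under the relation $d(x,y)=e$.
\end{obs}

\begin{defn}
$K_1$ and $K_2$ are the least and greatest $i$ for which $(i,i,1)$ is realized, with $K_1=\infty$ and $K_2=0$ if there is no such $i$. For finite $\delta$, $C_0$ and $C_1$ are the least even and the least odd number above $2\delta$ that is not the perimeter of a realized triple. We put $C=\min(C_0,C_1)$ and $C'=\max(C_0,C_1)$.
\end{defn}

We need two lemmas and a corollary, whose short proofs are in the Appendix. The first lemma does not assume generic type.

\begin{lemma}\label{lem:slide}\leavevmode
\begin{enumerate}
\item[(a)] If $(a,b,c)$ and $(a,a',1)$ are realized, then so are $(a',b',c)$ and $(b,b',1)$ for some $b'$.
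\item[(b)] If $\delta$ is finite, every triple of distances with sum $p$ is realized. In particular $p=2\delta+\diam\Gamma_\delta$.
\item[(c)] If $(a,b,c)$ is realized and has odd perimeter, then $2K_1<a+b+c$ and $2K_2>a+b-c$.
\end{enumerate}
\end{lemma}

We refer to (a) as \emph{sliding $a$ to $a'$}. It is available whenever $a'=a\pm1$ lies in $D$, and for $a'=a$ when $\Gamma_a$ contains an edge. In all cases $|b'-b|\le1$, and $b'=b$ is possible only if $\Gamma_b$ contains an edge. By (c), $K_1=\infty$ exactly when no odd perimeter occurs, that is, when $\Gamma$ is bipartite.

A \emph{chain} is a finite sequence of vertices in which consecutive terms are distinct and have a common neighbor in $\Gamma$.

\begin{lemma}\label{lem:spheres}
Let $\Gamma$ be of generic type.
\begin{enumerate}
\item[(a)] For $1\le i<\delta$ the triple $(i,i,2)$ is realized. If $K_1=1$, so is $(i,i,1)$.
\item[(b)] For each $i\ge1$ in $D$, any two vertices of $\Gamma_i$ are joined by a chain lying in $\Gamma_i$.
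\end{enumerate}
\end{lemma}

\begin{cor}\label{cor:gap}
Let $\Gamma$ be of generic type and finite diameter. If $0\le c<\diam\Gamma_\delta$, then $(\delta,\delta,c+1)$ or $(\delta,\delta,c+2)$ is realized. Hence if $q\ge2\delta$ and neither $q+1$ nor $q+2$ occurs as a perimeter, then $p\le q$.
\end{cor}

\section{Twists}\label{sec:twists}

This section proves Theorem~\ref{thm:twists}. From now on a \emph{pair} means a two-element subset of $D$. For $k\ge1$ in $D$, let $G_k$ be the graph on $D$ whose edges are the pairs $\{i,j\}$ for which $(k,i,j)$ is realized. Every pair with sum $k$ or difference $k$ is an edge, because it gives a geodesic triple. No edge has sum less than $k$.

For a permutation $\sigma$, let $L_\sigma$ be the path $\sigma^{-1}(0),\sigma^{-1}(1),\sigma^{-1}(2),\dots$ on $D$.

\begin{lemma}\label{lem:path}
Let $k=\sigma^{-1}(1)$. Then $\Gamma$ is twistable by $\sigma$ if and only if $G_k=L_\sigma$.
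\end{lemma}

\begin{proof}
Let $\Delta$ be the graph on the vertices of $\Gamma$ with edge relation $d(x,y)=k$. Since $\Gamma^\sigma$ inherits homogeneity from $\Gamma$, twistability means that $\sigma\circ d$ is the path metric of $\Delta$.

Fix $x$. The map $y\mapsto d(x,y)$ sends walks in $\Delta$ to walks in $G_k$, possibly with pauses. Conversely, by homogeneity, a walk in $G_k$ from $d(x,y)$ to $0$ lifts to a walk in $\Delta$ from $y$ to $x$. So the distance from $x$ to $y$ in $\Delta$ is the distance from $0$ to $d(x,y)$ in $G_k$. Twistability therefore means that each $i\in D$ is at distance $\sigma(i)$ from $0$ in $G_k$. As $\sigma$ is a bijection, this says that $G_k=L_\sigma$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $\delta$ be finite, and let $P$ be the largest sum of an edge of $G_k$. Then every pair with sum $P$ is an edge of $G_k$.
\end{lemma}

\begin{proof}
Any pair with sum $P$ can be reached from any other by steps $\{i,j\}\to\{i+1,j-1\}$ between different pairs. In such a step $j\notin\{i,i+1,i+2\}$. If $\{i,j\}$ is an edge, slide $i$ to $i+1$ to realize $(k,i+1,j')$ with $|j'-j|\le1$. Then $j'\ne i+1$, so $\{i+1,j'\}$ is an edge, and $j'=j-1$ by the maximality of $P$.
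\end{proof}

When discussing $\tau_\epsilon$ we always write
\[
N=\delta+\epsilon,\qquad h=\lfloor N/2\rfloor .
\]

\begin{obs}\label{obs:paths}
For $3\le\delta<\infty$ the four paths are as follows.
\[
\begin{array}{c|c|l}
\sigma&k&\text{edges of }L_\sigma\\ \hline
\rho^{-1}&2&\text{the pairs with difference $2$, and }\{\delta-1,\delta\}\\
\rho&\delta&\text{the pairs with sum $\delta$ or $\delta+1$}\\
\tau_\epsilon&N-1&\text{the pairs with sum $N\pm1$, and $\{h,h+1\}$ if $N$ is odd}
\end{array}
\]
\end{obs}

Indeed, the first two paths are $0,2,4,\dots,5,3,1$ and $0,\delta,1,\delta-1,\dots$. The involution $\tau_\epsilon$ applies the reflection $i\mapsto N-i$ to exactly one of $j$ and $j+1$, giving a pair with sum $N\pm1$. The only exception is $j=h$ with $N$ odd, where it preserves $\{h,h+1\}$. There are $\lfloor N/2\rfloor$ pairs with sum $N-1$ and $\delta-\lceil N/2\rceil$ with sum $N+1$. So the last line lists $\delta$ pairs, and all of them occur.

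\begin{proof}[Proof of Theorem~\ref{thm:twists}]
Put $\pi=\sigma^{-1}$ and $k=\pi(1)$, so that $G_k$ is the path $0,k,\pi(2),\dots$. Since $G_1$ is the path $0,1,2,\dots$, we have $k\ge2$.

\smallskip\noindent\emph{Case 1: $k=2$.}
The path $G_2$ contains the paths $0,2,4,\dots$ and $1,3,5,\dots$. Hence $\delta$ is finite, and the largest even distance $e$ is joined to an end of the second path. If it is joined to the largest odd distance, then $\sigma=\rho^{-1}$. Otherwise $\delta\ge3$ and $(2,e,1)$ is realized. Then $e=2$ and $\delta=3$, the path is $0,2,1,3$, and $\sigma=\tau_0$.

\smallskip
Now let $k\ge3$, and let $m=\pi(2)$ be the unique neighbor of $k$ in $G_k$ other than $0$. If $k<\delta$, then $m=2$ by Lemma~\ref{lem:spheres}(a). If $k=\delta$, then the distance $m$ occurs in $\Gamma_\delta$, so $m\in\{1,2\}$ by Corollary~\ref{cor:gap} with $c=0$.

\smallskip\noindent\emph{Case 2: $3\le k\le\delta-2$, where $\delta$ may be infinite.}
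In $G_k$ the vertex $2$ is joined to $k$, to $k+2$ and, unless $k=4$, to $k-2$. So $k=4$ and the path begins $0,4,2,6$. The geodesic $(2,2,4)$ of $\Gamma^\sigma$ is the triple $(2,2,\pi(4))$ of $\Gamma$, so $\pi(4)\in\{1,3\}$. Since $(4,6,\pi(4))$ is realized, $\pi(4)=3$. Since $\{1,3\}$ is an edge, $\pi(5)=1$. But now the geodesic $(2,3,5)$ of $\Gamma^\sigma$ is the triple $(2,6,1)$ of $\Gamma$, which is impossible.

\smallskip\noindent\emph{Case 3: $k\ge3$ and $k\in\{\delta-1,\delta\}$.}
Let $P$ be as in Lemma~\ref{lem:max}. Then $k+m\le P<2\delta$, so $P-k$ is a non-zero distance. By that lemma, $P-k$ is either $k$ or a neighbor of $k$. If $P=2k$, then $k=\delta-1$ and $\delta\ge4$, and the vertices $1,\delta-2,\delta$ form a cycle in $G_k$. Hence $P=k+m$. Thus all pairs with sum $k$ or $k+m$ are edges, and every edge has its sum in $[k,k+m]$.

If $m=1$, then $k=\delta$, and Observation~\ref{obs:paths} gives $\sigma=\rho$.

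If $m=2$, choose $\epsilon\in\{0,1\}$ with $k=N-1$. For even $N$, the path $G_k$ contains $L_{\tau_\epsilon}$, and so equals it. For odd $N$, it contains the two paths obtained from $L_{\tau_\epsilon}$ by deleting $\{h,h+1\}$. Their edges have even sums, so one covers the even distances and the other the odd ones. The first runs from $0$ to one of $h,h+1$. The remaining edge of $G_k$ joins this last vertex to an odd one. Its sum is odd and lies in $[N-1,N+1]$, so it is $\{h,h+1\}$. In both cases $\sigma=\tau_\epsilon$.
\end{proof}

\section{Twistable graphs}\label{sec:graphs}

We turn to Theorem~\ref{thm:graphs}. In this section $\Gamma$ is of generic type and $3\le\delta<\infty$. We use Lemma~\ref{lem:path} and Observation~\ref{obs:paths} without further mention.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|cccc}
row&$\sigma$&condition&$K_1$&$K_2$&$C$&$C'$\\ \hline
1&$\rho$&&$1$&$\delta$&$2\delta+2$&$2\delta+3$\\
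2&$\rho^{-1}$&&$\delta$&$\delta$&$3\delta+1$&$3\delta+2$\\
3&$\tau_\epsilon$&&$\lfloor N/2\rfloor$&$\lceil N/2\rceil$&$2N+1$&$2N+2$\\
4&$\tau_\epsilon$&$N$ even&$\infty$&$0$&$2\delta+1$&$2N+2$\\ \hline
5&$\tau_1$&$\delta=3$&$1$&$2$&$9$&$10$\\
6&$\tau_1$&$\delta=3$&$1$ or $2$&$2$&$10$&$11$\\
7&$\tau_1$&$\delta=4$&$1$&$3$&$11$&$12$\\
8&$\tau_1$&$\delta=4$&$1$ or $2$&$3$&$11$&$14$
\end{tabular}
\caption{Parameters of the twistable graphs, with $N=\delta+\epsilon$.}\label{table}
\end{table}

The next lemma and observation serve both directions of the proof.

\begin{lemma}\label{lem:odd}\leavevmode
\begin{enumerate}
\item[(a)] $\Gamma$ is twistable by $\rho^{-1}$ if and only if $K_1=\delta$.
\item[(b)] If $K_1\le2$, $K_2<\delta$ and $(\delta,\delta,2)$ is realized, then so is $(\delta,\delta-1,2)$.
\item[(c)] If $p=2N$, $K_1=\lfloor N/2\rfloor$ and $K_2=\lceil N/2\rceil$, then $(K_1,K_2,N-1)$ is realized.
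\end{enumerate}
\end{lemma}

\begin{proof}
(a) An edge of $G_2$ has difference $1$ or $2$. So twistability by $\rho^{-1}$ means that the least $i$ for which $(2,i,i+1)$ is realized is $\delta-1$. If $\Gamma$ is bipartite there is no such $i$. Otherwise we claim that the least one is $\max(K_1-1,1)$, which suffices since $\delta\ge3$.

Lemma~\ref{lem:slide}(c) gives $i\ge K_1-1$, and clearly $i\ge1$. If $K_1=1$, then $(2,1,2)$ is realized by Lemma~\ref{lem:spheres}(a). If $K_1>1$, take an edge $uv$ in $\Gamma_{K_1}$ and a neighbor $w\in\Gamma_{K_1-1}$ of $u$. As $(1,1,1)$ is not realized, $d(v,w)=2$, and so $(2,K_1-1,K_1)$ is realized.

(b) The triple $(2,2,1)$ is realized, by definition if $K_1=2$ and by Lemma~\ref{lem:spheres}(a) if $K_1=1$. Slide $2$ to $2$ in $(2,\delta,\delta)$. Since $\Gamma_\delta$ has no edge, the result is $(2,\delta-1,\delta)$.

(c) As $\delta\ge3$, we have $K_2+1\le\delta$. So $(K_1,K_2+1,N-1)$ is realized, by Lemma~\ref{lem:slide}(b). Slide $K_1$ to $K_1$. The second entry must change, by the definition of $K_2$, and it cannot increase, by the definition of $p$.
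\end{proof}

For $\delta=3$ and $\delta=4$ the path $L_{\tau_1}$ is $0,3,2,1$ and $0,4,2,3,1$ respectively. Setting aside geodesics and violations of the triangle inequality, we obtain the following.

\begin{obs}\label{obs:small}
For $\delta=3$, $\Gamma$ is twistable by $\tau_1$ if and only if it realizes $(3,3,2)$ and omits $(3,3,1)$. For $\delta=4$, it is twistable by $\tau_1$ if and only if it realizes $(4,4,2)$ and $(4,3,2)$ and omits $(4,4,1)$ and $(4,4,3)$.
\end{obs}

\subsection{Necessity of the listed parameters}

\begin{lemma}\label{lem:rho}
If $\Gamma$ is twistable by $\rho$ or by $\rho^{-1}$, its parameters are those of row 1 or row 2 respectively.
\end{lemma}

\begin{proof}
In $L_\rho$ the neighbors of $\delta$ are $0$ and $1$. So in the first case $\Gamma_\delta$ contains an edge, and no non-zero distance other than $1$ and $\delta$. Consecutive terms of a chain in $\Gamma_\delta$ are therefore adjacent. By Lemma~\ref{lem:spheres}(b) it follows that $K_1=1$ and that $\Gamma_\delta$ is a connected graph. Since it omits the distance $2$, it is complete. Thus $K_2=\delta$ and $p=2\delta+1$, which gives row 1.

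In the second case $K_1=K_2=\delta$ by Lemma~\ref{lem:odd}(a). Take an edge $uv$ in $\Gamma_\delta$ and join $u$ to $v$ by a chain in $\Gamma_\delta$. Since $K_1>1$, consecutive terms are at distance $2$, so the chain is a walk in the twisted graph. In that graph $u$ and $v$ are at distance $\rho^{-1}(1)=\delta$. Hence the twisted distance from $u$ takes every value in $D$ along the chain, and so does the original distance. Thus $(\delta,\delta,c)$ is realized for every $c\in D$, which gives row 2.
\end{proof}

\begin{lemma}\label{lem:tau}
If $\Gamma$ is twistable by $\tau=\tau_\epsilon$, and $\epsilon=0$ or $\delta\ge5$, then its parameters are those of row 3 or row 4.
\end{lemma}

\begin{proof}
We first show that the largest perimeter is $2N$ in both $\Gamma$ and $\Gamma^\tau$. By Lemma~\ref{lem:slide}(b), it is enough to show that $\Gamma_\delta$ and $(\Gamma^\tau)_\delta$ have diameter $2\epsilon$.

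Let $\epsilon=0$. Then $\tau(\delta)=\delta$, so these two spheres are the same set. The only neighbor of $\delta$ in $G_{\delta-1}$ is $1$, so
\begin{equation}\label{eq:end}
(\delta-1,\delta,c)\text{ is realized only for }c\in\{1,\delta\}.
\end{equation}
The neighbors of a vertex of $\Gamma_\delta$ lie in $\Gamma_{\delta-1}\cup\Gamma_\delta$, and some lie in $\Gamma_{\delta-1}$. By Observation~\ref{obs:prim} they are connected under distance $2$. So by \eqref{eq:end} they all lie in $\Gamma_{\delta-1}$, that is, $K_2<\delta$.

Suppose that $\Gamma_\delta$ has more than one vertex. Then $(2,\delta,\delta)$ is realized, by Corollary~\ref{cor:gap}. Sliding $2$ to $3$ gives $(3,\delta-1,\delta)$, so $\delta=3$ by \eqref{eq:end}. Now $\{1,2\}$ is an edge of $G_2$, so $K_1\le2$, and Lemma~\ref{lem:odd}(b) contradicts \eqref{eq:end}. Hence $\Gamma_\delta$ is a single vertex.

Let $\epsilon=1$ and $\delta\ge5$. The neighbors of $\delta$ in $G_\delta$ are $0$ and $2$. So $\Gamma_\delta$ contains the distance $2$ but neither $3$ nor $4$, and it has diameter $2$ by Corollary~\ref{cor:gap}. The sphere $(\Gamma^\tau)_\delta$ is the set $\Gamma_1$. If $\Gamma_1$ contained an edge, Lemma~\ref{lem:spheres}(a) would give $(2,2,1)$ in $\Gamma$, and hence the impossible triple $(2,2,\delta)$ in $\Gamma^\tau$. So $(\Gamma^\tau)_\delta$ has diameter $\tau(2)=2$.

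Next we determine $K_1$ and $K_2$. The graph $\Gamma$ realizes $(i,i,1)$ exactly when $\Gamma^\tau$ realizes $(\tau(i),\tau(i),N-1)$. The triangle inequality and the perimeter bound then give $|2\tau(i)-N|\le1$, or equivalently $|2i-N|\le1$. So if $N$ is even, either $\Gamma$ is bipartite or $K_1=K_2=N/2$. If $N$ is odd, $\Gamma^\tau$ realizes the geodesic $(h,h,2h)$ and, by Lemma~\ref{lem:slide}(b), the triple $(h+1,h+1,2h)$. Then $K_1=h$ and $K_2=h+1$.

Finally, $p=2N$ gives $C_0=2N+2$. If $\Gamma$ is bipartite, then $C_1=2\delta+1$. Otherwise the perimeter $2N-1$ occurs, by Lemma~\ref{lem:odd}(c), and $C_1=2N+1$.
\end{proof}

\begin{lemma}\label{lem:small}
If $\Gamma$ is twistable by $\tau_1$ and $\delta\le4$, its parameters are listed for $\tau_1$ in Table~\ref{table}.
\end{lemma}

\begin{proof}
We use Observation~\ref{obs:small}. For $\delta=3$ it gives $K_2\le2$ and $C_0=10$. If $\Gamma$ is bipartite, this is row 4. Otherwise $K_1\le2$, and $K_2=2$ by Lemma~\ref{lem:spheres}(a). Lemma~\ref{lem:odd}(b) gives the perimeter $7$, so $C_1\in\{9,11\}$. The four possibilities are those of rows 3, 5 and 6.

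For $\delta=4$ it gives $K_2\le3$, $C_1=11$ and $C_0\in\{12,14\}$. Lemma~\ref{lem:slide}(c), applied to $(4,3,2)$, shows that $K_2=3$. The geodesic $(2,2,4)$ of $\Gamma^{\tau_1}$ is the triple $(2,2,1)$ of $\Gamma$, so $K_1\le2$. The four possibilities are those of rows 3, 7 and 8.
\end{proof}

\subsection{Sufficiency of the listed parameters}

\begin{lemma}\label{lem:suff}
If the parameters of $\Gamma$ are those of a row of Table~\ref{table}, then $\Gamma$ is twistable by the permutation in that row.
\end{lemma}

\begin{proof}
\emph{Row 1.} Corollary~\ref{cor:gap} and $K_2=\delta$ give $p=2\delta+1$. By Lemma~\ref{lem:slide}(b), the edges of $G_\delta$ are exactly the pairs with sum $\delta$ or $\delta+1$.

\emph{Row 2.} This is Lemma~\ref{lem:odd}(a).

\emph{Rows 3 and 4.} The perimeter $2N$ occurs, while $2N+1$ and $2N+2$ do not. So $p=2N$ by Corollary~\ref{cor:gap}. By Lemma~\ref{lem:slide}(b), all pairs with sum $N\pm1$ are edges of $G_{N-1}$. Any other edge $\{i,j\}$, with $i<j$, has sum $N$, and so gives a triple $(N-1,j,i)$ of odd perimeter. In row 4 there is no such triple, and $N$ is even, as required. In row 3, Lemma~\ref{lem:slide}(c) gives $N+j-i\le2K_2=2\lceil N/2\rceil$. So $N$ is odd and the edge is $\{h,h+1\}$. Conversely, for odd $N$ this pair is an edge, by Lemma~\ref{lem:odd}(c).

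\emph{Rows 5--8.} We check the conditions of Observation~\ref{obs:small}. The triple $(\delta,\delta,1)$ is omitted, since $K_2<\delta$. As $C_0>2\delta+2$, we have $\diam\Gamma_\delta=p-2\delta>0$, so $(\delta,\delta,2)$ is realized by Corollary~\ref{cor:gap}. For $\delta=4$, the triple $(4,4,3)$ is omitted since $C_1=11$, and $(4,3,2)$ is realized by Lemma~\ref{lem:odd}(b).
\end{proof}

Lemmas~\ref{lem:rho}--\ref{lem:suff} together prove Theorem~\ref{thm:graphs}.

\section{Appendix: Triangles and spheres}

\begin{proof}[Proof of Lemma~\ref{lem:slide}]
Take $x,y,z$ with $d(x,y)=a$, $d(x,z)=b$ and $d(y,z)=c$.

(a) By homogeneity, $x$ has a neighbor $x'$ with $d(x',y)=a'$. Put $b'=d(x',z)$.

(b) If $a+b+c=p$ and $a<\delta$, sliding $a$ to $a+1$ must give $(a+1,b-1,c)$, by maximality. So in a realized triple of perimeter $p$ we may raise any entry below $\delta$ by one and lower any other entry by one. Such moves reach every triple of distances with sum $p$. Since $2\delta\le p\le3\delta$, one of these is $(\delta,\delta,p-2\delta)$, and the formula for $p$ follows.

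(c) Along a geodesic from $y$ to $z$, the distance from $x$ passes from $a$ to $b$ in $c$ steps, changing by at most one at each step. Since $a+b+c$ is odd, some step leaves it unchanged, say at the value $\ell$. Then $(\ell,\ell,1)$ is realized and $|a-\ell|+|b-\ell|<c$. Hence $a+b-c<2\ell<a+b+c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spheres}]
Let $e\in\{1,2\}$ be such that $(1,1,e)$ is realized. We claim that any two vertices at distance $2$ have two common neighbors at distance $e$. For $e=2$ this follows from the definition of generic type. For $e=1$, the graph $\Gamma_1$ is connected by Observation~\ref{obs:prim}, and it is not complete, so it contains an induced path $x,y,z$. Then $y$ and the basepoint are adjacent common neighbors of $x$ and $z$, and the claim follows by homogeneity.

Now let $1\le i<\delta$. Apply the claim to vertices of $\Gamma_{i-1}$ and $\Gamma_{i+1}$ at distance $2$, whose common neighbors all lie in $\Gamma_i$. We obtain two vertices of $\Gamma_i$ at distance $e$ with a common neighbor in $\Gamma_{i+1}$. This proves (a). By homogeneity over the basepoint, it also shows:
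\begin{quote}
If two distinct vertices of $\Gamma_i$ have a common neighbor in $\Gamma$, then they have one in $\Gamma_{i+1}$.
\end{quote}

We prove (b) by induction on $i$, the case $i=1$ being clear. Given $u,v\in\Gamma_{i+1}$, take a chain $w_0,\dots,w_n$ in $\Gamma_i$ from a neighbor of $u$ to a neighbor of $v$. Choose a common neighbor $t_j\in\Gamma_{i+1}$ of $w_{j-1}$ and $w_j$ for $1\le j\le n$. After consecutive repetitions are removed, $u,t_1,\dots,t_n,v$ is the required chain.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Join two vertices $u,v\in\Gamma_\delta$ with $d(u,v)>c$ by a chain in $\Gamma_\delta$. Its first term at distance greater than $c$ from $u$ is at distance $c+1$ or $c+2$ from $u$. For the second statement, if $p>q$, take $c=q-2\delta$ and use Lemma~\ref{lem:slide}(b).
\end{proof}

\end{document}
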